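\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{An undecidable realization problem for Lagrangian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a positive multiple of a given
effective conic Lagrangian cycle is the characteristic cycle of a perverse
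sheaf, or equivalently of a holonomic D-module. This holds on one fixed smooth
projective surface, for cycles supported on one fixed Lagrangian variety, whereas
on a curve every effective cycle occurs. More precisely, every recursively
enumerable set is cut out of the cone of characteristic cycles of a suitable
surface by a quadratic curve. This cone is therefore in general neither closed
nor semialgebraic, and saturation fails by a factor that has no computable bound.
\end{abstract}

\maketitle

\section*{Introduction}

Call a conic Lagrangian cycle $\Lambda$ in the cotangent bundle of a smooth
complex variety \emph{realizable} if it is the characteristic cycle of a perverse
sheaf. Call it \emph{stably realizable} if $N\Lambda$ is realizable for some
integer $N\geq 1$. The purpose of this paper is to show that these cycles form a
set as complicated as the theory of computation allows:

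\begin{thm}\label{thm:main}
Let $S\subset\N$ be a recursively enumerable set. Then there are a smooth complex
projective surface $M$, a curve $D\subset M$ with only nodes and ordinary cusps,
and a family of effective cycles
\[
\Lambda(u)=\Lambda_0+u\Lambda_1+u^2\Lambda_2\qquad(u\in\N)
\]
adapted to $D$, such that
\begin{equation}\label{eq:main}
\Lambda(u)\ \text{is stably realizable}\quad\Longleftrightarrow\quad u\in S .
\end{equation}
Moreover, $D$ has a smooth component $C$ such that
$\Lambda(u)+\epsilon\,[T^*_CM]$ is stably realizable for all $u\in\N$ and all
rational $\epsilon>0$.
\end{thm}

Our conventions are these:
\begin{enumerate}
\item $\N=\{0,1,2,\dots\}$. Sheaves have complex coefficients and finite
dimensional stalks. Perverse sheaves are algebraically constructible and of
middle perversity.
\item For an irreducible closed subvariety $Z\subset M$, the symbol $[T^*_ZM]$
denotes the fundamental class of its conormal variety, with the complex
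orientation. A \emph{cycle} is a finite sum $\sum m_Z[T^*_ZM]$. It is
\emph{effective} if all $m_Z\geq0$. Rational coefficients are allowed when we
speak of stable realizability; the $\Lambda_i$ have integer coefficients.
\item The \emph{characteristic cycle} $CC(\mathcal F)=\sum m_Z[T^*_ZM]$ is
normalized by the local index formula
\begin{equation}\label{eq:index}
\chi(\mathcal F_x)=\sum_Z(-1)^{\dim Z}\,m_Z\cdot Eu_Z(x),
\end{equation}
with $Eu_Z$ the local Euler obstruction. It is additive in exact sequences. For a
perverse sheaf it is effective, and $m_Z>0$ for every irreducible component $Z$
of the support (see \cite[sec.~3]{MS}).
\item A cycle is \emph{adapted to $D$} if each $Z$ with $m_Z\neq0$ is either $M$,
an irreducible component of $D$, or a singular point of $D$. Such a cycle is just
a finite list of numbers.
\end{enumerate}

\begin{rem}
The shifted solution complex of a holonomic D-module, regular or not, is a
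perverse sheaf with the same characteristic cycle, and every perverse sheaf arises
in this way \cite{Ka1,Ka2}. So one may read ``holonomic D-module'' for ``perverse
sheaf'' throughout. By \eqref{eq:index} one may also read Theorem~\ref{thm:main}
as a result about \emph{constructible functions}: it concerns the question whether
a multiple of a given function has the form $x\mapsto\chi(\mathcal F_x)$ with
$\mathcal F$ perverse.
\end{rem}

Take for $S$ a set which is recursively enumerable but not recursive. This gives
the first consequence.

\begin{cor}[undecidability]\label{cor:undec}
There is a pair $(M,D)$ as above for which no algorithm decides, from the list of
its multiplicities, whether an effective cycle adapted to $D$ is stably
realizable.
\end{cor}

The dimension two is optimal. On a curve all irreducible subvarieties are smooth,
so every effective integral cycle is realized by a sum of shifted constant
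sheaves. On the other hand, let $i:M\to M'$ be a closed embedding in a smooth
variety. Then $i_*$ identifies perverse sheaves on $M$ with perverse sheaves on
$M'$ supported on $M$, and it preserves the multiplicities $m_Z$. So the problem
is undecidable in every dimension $\geq2$, and on $\PP^n$ for all $n\geq5$.

The stably realizable cycles adapted to $D$ form a convex cone $K(M,D)$ in a finite
dimensional rational vector space. A semialgebraic subset of the real line meets
$\N$ in a finite or cofinite set. Therefore we get, for the same pair $(M,D)$:

\begin{cor}[no description by inequalities]\label{cor:cone}
The cone $K(M,D)$ is not closed, and it is not the set of rational points of a
semialgebraic set. In particular, the monoid of realizable cycles adapted to $D$
is not finitely generated.
\end{cor}

In fact all $\Lambda(u)$ lie in the closure of $K(M,D)$. So a closed numerical
condition, such as a Morse inequality, that holds on $K(M,D)$ can never rule out
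one of these cycles.

For \emph{given} $N$ and $u$, one can decide whether $N\Lambda(u)$ is realizable
(Remark~\ref{rem:decide}). A computable bound for $N$ would thus make $S$
recursive:

\begin{cor}[failure of saturation]\label{cor:sat}
Let $S$ be not recursive. For $u\in S$ let $N(u)$ be the least $N\geq1$ such that
$N\Lambda(u)$ is realizable. Then $N(u)$ is not bounded by any recursive function
of $u$.
\end{cor}

Let us put these results in context. Every integral cycle is the characteristic
cycle of a constructible \emph{complex}. This is why index formulas can be stated
for Lagrangian cycles alone, as in Sch\"urmann's general form \cite{Sch} of the
Deligne intersection formula. As he points out, most earlier versions of that
formula were stated for holonomic modules or perverse sheaves, where the support
of the characteristic cycle is the whole micro-support. It is natural to ask which
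cycles belong to this smaller class, that is, to ask for a converse to the theorem
that the characteristic variety of a holonomic module is a conic Lagrangian.
Effectivity is necessary but not sufficient: no multiple of the conormal cycle of
a cuspidal curve is realizable (Lemma~\ref{lem:local}). Theorem~\ref{thm:main}
shows that, for cycles up to multiples, no effective criterion exists.

The question is a two-dimensional relative of the \emph{Deligne--Simpson problem},
which asks for local systems on a punctured line with prescribed local monodromy.
That problem has a complete answer in terms of root systems, due to
Crawley-Boevey, Shaw, Hubery and Shu \cite{CB,CBS,CBH,Shu}. Its main tool, the
\emph{middle convolution} of Katz \cite{Katz} in the algebraic form of
\cite{DR,CBS}, is also our main tool.

Two further ideas are borrowed. Hatami and Norine \cite{HN} proved that linear
inequalities between graph homomorphism densities are undecidable, by encoding
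integers as the vertices of a convex region and appealing to Hilbert's tenth
problem. We do the same with the integer points of a parabola. Secondly, Coxeter
functors produce irrational limit points in the problem of sums of projections
\cite{KRS}. This circle of ideas was used in \cite{DPP} to reprove Slofstra's
theorem \cite{Sl} that the set of quantum correlations is not closed. We use such
an irrational limit point to pass from inequalities to a membership problem. For
quantum correlations the membership problem is undecidable by \cite{FMS}. The
proof there encodes computations in finitely presented groups. We avoid this step,
since fundamental groups of smooth varieties are subject to strong restrictions;
the groups below are built from free and abelian groups in a very simple way.

\begin{rem}
We do not settle the variant in which only the support of the cycle is prescribed
and the multiplicities are left free. Nor do we know whether one can take
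$M=\PP^2$.
\end{rem}

The proof of Theorem~\ref{thm:main} rests on a statement of linear algebra. Let
$F=\langle h_1,\dots,h_7\mid h_1\cdots h_7=1\rangle$, and put
\[
\Gamma_s:=F^s\times\langle c\rangle
=\pi_1\bigl((\PP^1\setminus\{7\text{ points}\})^s\times\C^*\bigr).
\]
We write $h_i^\nu$ for the element $h_i$ in the factor with index
$\nu=0,\dots,s-1$. A \emph{monomial} is an element
\[
c^{e}\cdot\prod_\nu\,(h^\nu_{i_\nu})^{e_\nu}\qquad(e,e_\nu\in\N),
\]
and a \emph{list} is a finite sequence of monomials. Let $\omega:=e^{2\pi i/3}$.
An \emph{$\omega$-representation} is a finite dimensional representation $V$ of
$\Gamma_s$ on which $c$ acts as $\omega$. For a monomial $\gamma$ and a list $A$
put
\[
\rho_\gamma(V):=\rk(\gamma-1\mid V),\qquad
\rho_A(V):=\sum_{\gamma\in A}\rho_\gamma(V).
\]

\begin{thm}\label{thm:ranks}
Let $S\subset\N$ be recursively enumerable. Then there are an integer $s$, lists
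$A_1,\dots,A_4$ of a common length $k\geq2$, and functions
$b_1,\dots,b_4:\N\to\Q_{\geq0}$, with $(3u+1)^2b_l(u)$ a rational polynomial in
$u$ of degree $\leq2$, such that the system
\begin{equation}\label{eq:ranks}
\rho_{A_l}(V)\leq b_l(u)\cdot\dim V\qquad(l=1,\dots,4)
\end{equation}
is satisfied by some $\omega$-representation $V\neq0$ if and only if $u\in S$. If
$b_4(u)$ is replaced by any larger number, then such a $V$ exists for every
$u\in\N$.
\end{thm}

We prove this in the first two sections. In the last section we construct a
surface on which \eqref{eq:ranks} becomes a condition on the multiplicities of a
characteristic cycle.

\section{Middle convolution}

This section is about the category $\mathcal R$ of finite dimensional vector spaces
$V$ with automorphisms $g_1,\dots,g_7$ such that
\begin{equation}\label{eq:R}
(g_i-1)(g_i-\omega)=0\quad(i=1,\dots,7),\qquad g_1\cdots g_7=\omega^2 .
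\end{equation}
An object has a \emph{dimension vector} $(r;m_1,\dots,m_7)$, with $r:=\dim V$ and
$m_i:=\rk(g_i-1)$. We need three linear functions of it:
\begin{equation}\label{eq:nxy}
\begin{gathered}
n:=m_5+m_6+m_7,\qquad x:=\tfrac12(m_1+m_2+m_3+m_4)-r,\\
y:=2(m_1+\dots+m_7)-7r .
\end{gathered}
\end{equation}
Define a linear form $e_V$ on the polynomials of degree $\leq2$ in a variable $T$
by
\[
e_V(1):=n,\qquad e_V(T):=x,\qquad e_V(T^2):=r .
\]
Let $\ev_a$ be evaluation at $a\in\Z$. Let
$\ev_\infty:=\lim_{a\to\infty}a^{-2}\ev_a$ be the coefficient of $T^2$.

\begin{prop}\label{prop:seven}\leavevmode
\begin{enumerate}
\item For every $V\in\mathcal R$, the form $e_V$ is a finite linear combination,
with non-negative coefficients, of the forms $\ev_a$ $(a\in\Z)$ and $\ev_\infty$.
\item For every integer $a\equiv1\bmod3$ there is a $V\in\mathcal R$ with
$e_V=\ev_a$. In particular $\dim V=a^2$.
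\item One has $y^2<21r^2$ for every $V\neq0$ in $\mathcal R$, and the supremum of
$y^2/r^2$ over all these $V$ is $21$.
\end{enumerate}
\end{prop}

For the proof we have to let the eigenvalues vary.

\begin{defi}
Let $\alpha_1,\dots,\alpha_7,\beta\in\Z/3$. A \emph{datum of type}
$(\alpha_1,\dots,\alpha_7;\beta)$ consists of finite dimensional vector spaces
$V,W_1,\dots,W_7$ and linear maps $p_i:W_i\to V$, $q_i:V\to W_i$ such that
\[
1+q_ip_i=\omega^{\alpha_i}\ \text{ on }W_i,\qquad
(1+p_1q_1)\cdots(1+p_7q_7)=\omega^\beta\ \text{ on }V .
\]
Its dimension vector is given by $r:=\dim V$ and $m_i:=\dim W_i$.
\end{defi}

Suppose $\alpha_i\neq0$. Then $p_iq_i$ is $\omega^{\alpha_i}-1$ times a projector
of rank $m_i$. So giving $(W_i,p_i,q_i)$ amounts to giving a diagonalizable map
$g_i=1+p_iq_i$ whose eigenvalues lie in $\{1,\omega^{\alpha_i}\}$, the second one
having multiplicity $m_i$. In particular, the objects of $\mathcal R$ are the data
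of type $(1,\dots,1;2)$. We define $n,x,y$ and $e_V$ for all data by the same
formulas as before.

The next lemma is a special case of the reflection functors of \cite{CBS}. We
include the short proof.

\begin{lem}\label{lem:reflect}
One can produce new data from a given one by the following operations. Entries
which are not mentioned do not change.
\begin{enumerate}
\item[$\sigma_i$:] If $\alpha_i\neq0$, then $\alpha_i\mapsto-\alpha_i$,
\ $\beta\mapsto\beta-\alpha_i$ \ and \ $m_i\mapsto r-m_i$.
\item[$\tau$:] If $\beta\neq0$, then $\alpha_i\mapsto\alpha_i-\beta$ for all $i$,
\ $\beta\mapsto-\beta$ \ and \ $r\mapsto\sum_im_i-r$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\sigma_i$, replace $g_i$ by $\omega^{-\alpha_i}g_i$.

For $\tau$, put $\lambda:=\omega^\beta\neq1$ and $W:=\bigoplus W_i$. Assemble the
given maps to $p:W\to V$ and $q:V\to W$. The endomorphism $K:=qp$ of $W$ has the
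blocks $q_ip_j$. Let $R$ be its strictly upper triangular part, made of the blocks
with $i<j$, and put $X:=1-R$. Expanding the product gives
\begin{equation}\label{eq:product}
(1+p_1q_1)\cdots(1+p_7q_7)=1+p(1+R+R^2+\cdots)q=1+pX^{-1}q .
\end{equation}
So $pX^{-1}q=\lambda-1$ on $V$. It follows that $\pi:=(\lambda-1)^{-1}X^{-1}qp$ is
a projector of $W$, of trace $r$. Define
\[
V':=\im(1-\pi),\qquad p':=1-\pi:W\to V',\qquad
q':=(\lambda^{-1}-1)X|_{V'}:V'\to W .
\]
Then $\dim V'=\sum m_i-r$, and
\[
q'p'=(\lambda^{-1}-1)X(1-\pi)=\lambda^{-1}\bigl(K-(\lambda-1)X\bigr).
\]
The right-hand side has the diagonal blocks $\lambda^{-1}\omega^{\alpha_i}-1$, and
its strictly upper triangular part is again $R$. By \eqref{eq:product}, applied to
$p'$ and $q'$, the new product equals $1+p'X^{-1}q'=\lambda^{-1}$ on $V'$.
\end{proof}

Each of these operations is an involution on types and dimension vectors.

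\begin{proof}[Proof of Proposition~\ref{prop:seven}]
1.) For $\kappa\in\Z/3$ consider the type
$\theta_\kappa:=(1,1,1,1,\kappa,\kappa,\kappa;2)$, and let
$\sigma:=\sigma_1\sigma_2\sigma_3\sigma_4$. On types we have
\[
\theta_\kappa\ \overset{\sigma}{\longleftrightarrow}\
(2,2,2,2,\kappa,\kappa,\kappa;1)\ \overset{\tau}{\longleftrightarrow}\
\theta_{\kappa-1},
\]
and the operations are allowed in both directions. So $\Phi:=\tau\sigma$ and
$\Phi^{-1}:=\sigma\tau$ can be applied any number of times. On dimension vectors,
\[
\sigma:(n,x,r)\mapsto(n,-x,r),\qquad
\tau:(n,x,r)\mapsto(n,\,-x-n,\,r+2x+n).
\]
Thus $\Phi$ sends $(n,x,r)$ to $(n,\,x-n,\,r-2x+n)$. For all $a\in\Z$ and all
polynomials $f$ of degree $\leq2$, this gives
\begin{equation}\label{eq:shift}
e_{\Phi^aV}\bigl(f(T)\bigr)=e_V\bigl(f(T-a)\bigr).
\end{equation}

2.) Every datum satisfies $e_V(T^2+T)=r+x=\frac12(m_1+\dots+m_4)\geq0$. By
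\eqref{eq:shift} we get for $V\in\mathcal R$:
\begin{equation}\label{eq:chord}
e_V\bigl((T-a)(T-a+1)\bigr)\geq0\qquad\text{for all }a\in\Z .
\end{equation}
If $n=0$, this forces $x=0$, so that $e_V=r\cdot\ev_\infty$. If $n>0$, choose $a$
with $a-1\leq x/n\leq a$. Then a non-negative combination of $\ev_{a-1}$ and
$\ev_a$ agrees with $e_V$ on $1$ and $T$. The difference is a multiple of
$\ev_\infty$, and its coefficient is the left-hand side of \eqref{eq:chord}. This
proves (1).

3.) There is a datum of type $\theta_0$ with $W_5=\C$ and all other spaces zero.
Its linear form is $\ev_0$. Applying $\Phi^{-a}$ gives a datum of type $\theta_a$
whose linear form is $\ev_a$. For $a\equiv1\bmod3$ it belongs to $\mathcal R$.
This proves (2).

4.) Now let $\sigma':=\sigma_1\cdots\sigma_7$. Both $\sigma'$ and $\tau$ exchange
the types $(1,\dots,1;2)$ and $(2,\dots,2;1)$. So $\Psi:=\tau\sigma'$ and
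$\Psi^{-1}:=\sigma'\tau$ preserve $\mathcal R$. On dimension vectors,
\[
\sigma':(r,y)\mapsto(r,-y),\qquad
\tau:(r,y)\mapsto\Bigl(\frac{5r+y}{2},\,-\frac{21r+5y}{2}\Bigr).
\]
Put $w_\pm:=\sqrt{21}\,r\pm y$ and $\eta:=(5+\sqrt{21})/2>1$. Then $\Psi$
multiplies $w_\pm$ by $\eta^{\mp1}$. Hence
\[
2\sqrt{21}\cdot\dim\Psi^aV=\eta^{-a}w_++\eta^aw_-\qquad(a\in\Z).
\]
The left-hand side is never negative, so $w_\pm\geq0$. For $V\neq0$ we even have
$w_\pm>0$, because $\sqrt{21}$ is irrational. Thus $y^2<21r^2$. Finally, start from
any $V\neq0$, which exists by (2). Then the ratio $y/r$ for $\Psi^aV$ tends to
$\sqrt{21}$ as $a\to-\infty$. This proves (3).
\end{proof}

\section{Rank inequalities}

Here we prove Theorem~\ref{thm:ranks}. We use the theorem of Davis, Putnam,
Robinson and Matiyasevich \cite{Mat}: for every recursively enumerable $S\subset\N$
there is a polynomial $P\in\Z[u,v_1,\dots,v_d]$ such that $u\in\N$ lies in $S$ if
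and only if $P(u,v)=0$ for some $v\in\Z^d$. We need it in the following form.

\begin{lem}\label{lem:dioph}
Let $S\subset\N$ be recursively enumerable. There are $t\geq1$ and
$Q\in\Z[T_0,\dots,T_t]$, of degree $\leq2$ in each variable and independent of
$T_t$, with these properties for $u\in\N$:
\begin{enumerate}
\item If $u\in S$, then $Q(3u+1,a_1,\dots,a_t)=-1$ for some integers
$a_\nu\equiv1\bmod3$.
\item If $u\notin S$, then $Q(3u+1,a_1,\dots,a_t)\geq0$ for all integers $a_\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $\varphi(T,T'):=\binom{T-1}{3}+T'-1$ maps $\Z^2$ to $\Z$. It maps
$(1+3\Z)^2$ \emph{onto} $\Z$, since $\binom03$, $\binom33$, $\binom63$ represent
all classes modulo $3$. In $P$ substitute $u=(T_0-1)/3$ and
$v_i=\varphi(T_{2i-1},T_{2i})$, and clear denominators. Next replace each power
$T_\nu^e$ by a product of $e$ different copies of $T_\nu$, and add equations which
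say that each copy equals $T_\nu$. We get an integral system $P_1=\dots=P_m=0$, in
which every $P_i$ has degree $\leq1$ in each variable. Put
$Q:=\sum P_i^2-1$, and add one unused variable $T_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
1.) Take $t$ and $Q$ from the lemma, and let $s:=t+3$. Define monomials
$g_i^\nu:=h_i^\nu$ for $i\leq6$, and $g_7^\nu:=c^2h_7^\nu$. On an
$\omega$-representation we have $g_1^\nu\cdots g_7^\nu=\omega^2$. Call $V$
\emph{admissible} if all $g_i^\nu$ also satisfy the quadratic relation in
\eqref{eq:R}.

Every endomorphism $g$ of $V$ satisfies $\rk(g-1)+\rk(g-\omega)\geq\dim V$, with
equality if and only if $(g-1)(g-\omega)=0$. Let $A_1$ consist of all $g_i^\nu$ and
all $c^2g_i^\nu$, and put $b_1:=7s$. Then the first inequality in
\eqref{eq:ranks} says exactly that $V$ is admissible.

An exterior tensor product $V_0\otimes\dots\otimes V_{t+2}$ of objects of
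$\mathcal R$ is admissible. Conversely, every irreducible admissible representation
has this form, since an irreducible finite dimensional complex representation of a
product of groups is a tensor product of irreducible representations of the
factors. We write $r_\nu,n_\nu,x_\nu,y_\nu$ for the invariants of $V_\nu$.

On an admissible representation every monomial $\gamma$ satisfies $\gamma^3=1$.
Hence $\rho_\gamma$ is additive in exact sequences of admissible representations,
and
\begin{equation}\label{eq:trace}
\operatorname{Re}\tr(\gamma)=\dim V-\tfrac32\rho_\gamma(V),\qquad
\rho_\gamma(V)+\rho_{c\gamma}(V)+\rho_{c^2\gamma}(V)=2\dim V .
\end{equation}

2.) Let $\mu$ be a rational multilinear form in the dimension vectors of
$V_0,\dots,V_{t+2}$. We claim that there are a list $A$ and rational numbers
$\alpha>0$, $\beta\geq1$ such that
\begin{equation}\label{eq:mu}
\mu=\alpha\cdot\rho_A-\beta\cdot\dim
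\end{equation}
on all tensor products $V_0\otimes\dots\otimes V_{t+2}$.

Indeed, $\mu$ is a rational combination of products
$\prod_{\nu\in I}m_{i_\nu}(V_\nu)\cdot\prod_{\nu\notin I}r_\nu$. Such a product is
the trace of the projector
\[
\prod_{\nu\in I}\tfrac13\bigl(1+c^2g^\nu_{i_\nu}+(c^2g^\nu_{i_\nu})^2\bigr),
\]
which is an average of monomials. By the first formula in \eqref{eq:trace}, $\mu$ is
therefore a rational combination of $\dim$ and of functions $\rho_\gamma$. By the
second formula we can make the coefficients of all $\rho_\gamma$ non-negative, and
$\beta$ as large as we like. Taking a common denominator, and repeating monomials
in the list, gives \eqref{eq:mu}.

We use the right-hand side of \eqref{eq:mu} to extend $\mu$ to all admissible
representations. Then $\mu(V)$ is the sum of the values of $\mu$ on the
composition factors of $V$.

3.) We apply this to the three multilinear forms
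\begin{align*}
\mu_2&:=n_0\prod_{\nu\geq1}r_\nu,\qquad\qquad
\mu_3:=-x_0\prod_{\nu\geq1}r_\nu,\\
\mu_4&:=(e_{V_0}\otimes\dots\otimes e_{V_t})(Q)\cdot r_{t+1}r_{t+2}
+(21\,r_{t+1}r_{t+2}-y_{t+1}y_{t+2})\prod_{\nu\leq t}r_\nu .
\end{align*}
Here $e_{V_\nu}$ acts on the variable $T_\nu$. Write
$\mu_l=\alpha_l\rho_{A_l}-\beta_l\dim$ for $l=2,3,4$. By adding copies of the
monomial $1$, we give all four lists the same length $k\geq2$. With $a_0:=3u+1$ put
\[
b_2(u):=\frac{\beta_2+a_0^{-2}}{\alpha_2},\qquad
b_3(u):=\frac{\beta_3-a_0^{-1}}{\alpha_3},\qquad
b_4(u):=\frac{\beta_4}{\alpha_4}.
\]
These functions have the required form. The system \eqref{eq:ranks} now says that
$V$ is admissible and that
\begin{equation}\label{eq:three}
\mu_2(V)\leq a_0^{-2}\dim V,\qquad
\mu_3(V)\leq-a_0^{-1}\dim V,\qquad
\mu_4(V)\leq0 .
\end{equation}

4.) Let $u\notin S$, and suppose that an admissible $V\neq0$ satisfies the first two
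inequalities in \eqref{eq:three}. Then
\[
\dim V+2a_0\,\mu_3(V)+a_0^2\,\mu_2(V)\leq0 .
\]
On a composition factor $V_0\otimes\dots\otimes V_{t+2}$, the left-hand side has the
value
\[
e_{V_0}\bigl((T-a_0)^2\bigr)\cdot\prod_{\nu\geq1}r_\nu ,
\]
which is non-negative by Proposition~\ref{prop:seven}(1). So this value is zero for
every composition factor. By the same proposition, $e_{V_0}$ is then a positive
multiple of $\ev_{a_0}$.

Now $Q(a_0,\cdot)\geq0$ on $\Z^t$, and each $e_{V_\nu}$ is a limit of non-negative
combinations of evaluations at integers. Hence
$(e_{V_0}\otimes\dots\otimes e_{V_t})(Q)\geq0$. The second summand of $\mu_4$ is
\emph{strictly} positive by Proposition~\ref{prop:seven}(3). So $\mu_4>0$ on every
composition factor, and the last inequality in \eqref{eq:three} fails.

5.) Let $u\in\N$ be arbitrary, and choose integers $a_1,\dots,a_t\equiv1\bmod3$. By
Proposition~\ref{prop:seven}(2) there are $V_0,\dots,V_t\in\mathcal R$ with
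$e_{V_\nu}=\ev_{a_\nu}$. Take any $V_{t+1}=V_{t+2}\neq0$ in $\mathcal R$, and let
$V$ be the tensor product. Since $(n_0,x_0,r_0)=(1,a_0,a_0^2)$, the first two
inequalities in \eqref{eq:three} are equalities. Moreover
\[
\frac{\mu_4(V)}{\dim V}
=\frac{Q(a_0,\dots,a_t)}{a_0^2\cdots a_t^2}
+\Bigl(21-\frac{y_{t+1}^2}{r_{t+1}^2}\Bigr).
\]
The second term can be made arbitrarily small by
Proposition~\ref{prop:seven}(3). If $u\in S$, we can make the first term negative,
and so we get a solution of \eqref{eq:three}. For any $u$, the first term tends to
$0$ as $a_t\to\infty$, because $Q$ does not depend on $T_t$. This gives the last
assertion of the theorem.
\end{proof}

\section{Realization of Lagrangian cycles}

In this section we translate rank inequalities into multiplicities of
characteristic cycles. We begin with some local computations. For a local system
$L$ on the complement of a curve in a surface, let $IC(L)$ be the intermediate
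extension of $L[2]$. A \emph{meridian} of a branch of a divisor is a small positive
loop around it.

\begin{lem}\label{lem:local}
Let $D$ be a curve with only nodes and ordinary cusps in a smooth surface $M$, and
let $L$ be a local system of rank $r$ on $M\setminus D$. Then $CC(IC(L))$ is
adapted to $D$, and the following holds.
\begin{enumerate}
\item Its multiplicities are $m_M=r$, and $m_Z=\rk(\gamma-1)$ for a component $Z$
of $D$ with meridian $\gamma$. At a node $p$ with commuting local meridians
$\gamma,\gamma'$ one has $m_p=\rk\bigl((\gamma-1)(\gamma'-1)\bigr)$.
\item Suppose that all local meridians at a cusp $p$ act on $L$ by the scalar $\xi$.
Then $m_p=0$ if $\xi=1$ or $\xi^2-\xi+1=0$, and $m_p=r$ otherwise.
\item A simple perverse sheaf whose support is a component $Z$ of $D$ with a cusp
$p$ has $m_p>0$.
\item The cycle $[T^*_ZM]$ is realizable if $Z$ is a point, or a component of $D$
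without cusps.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{GGM}, a perverse sheaf on a bidisc which is constructible for the
coordinate axes is given by a square of vector spaces $\Psi_I$, $I\subset\{1,2\}$.
The multiplicities of its characteristic cycle are the dimensions of these spaces,
and $IC(L)$ corresponds to $\Psi_I=\im\prod_{i\in I}(\gamma_i-1)$. This proves (1).
Taking $\gamma_2=1$, we also see that $m_p=0$ at smooth points $p$ of $D$.

For (2) we work near $p$, and may assume $r=1$. If $\xi=1$, then $IC(L)$ is a
shifted constant sheaf. If $\xi\neq1$, its stalks on $D\setminus\{p\}$ vanish. Its
stalk at $p$ consists of $H^0$ and $H^1$ of the complement of the trefoil knot,
with coefficients in $L$. Here $H^0=0$. The dimension $h$ of $H^1$ is $1$ if $\xi$
is a root of the Alexander polynomial $\xi^2-\xi+1$, and $0$ otherwise. The Euler
obstruction of a curve is its multiplicity, so $Eu_D=1_D+1_p$. Therefore the
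constructible function of $IC(L)$ is
\[
1_M-1_D-h\cdot1_p=Eu_M-Eu_D+(1-h)\cdot Eu_p ,
\]
and \eqref{eq:index} gives $m_p=1-h$.

In (3) the sheaf is the intermediate extension of a shifted local system of some
rank $r'>0$. Its stalk at the unibranch point $p$ has Euler characteristic $-e$,
with $e\leq r'$. Then \eqref{eq:index} gives $m_p=2r'-e>0$.

For (4) take a skyscraper sheaf, or the direct image of $\C[1]$ from the
normalization of $Z$.
\end{proof}

From now on we fix $\Gamma:=\Gamma_s$ and four lists $A_1,\dots,A_4$ of length
$k\geq2$. Define
\[
\Pi:=(\Gamma^k\rtimes\Z^2)\times\langle z\mid z^6=1\rangle ,
\]
where $\Z^2$ permutes the $k$ copies of $\Gamma$ cyclically through a surjection
$\Z^2\to\Z/k$. A list $A_l$ is an element of $\Gamma^k\subset\Pi$, which we denote
by $\gamma_l$. In addition we put
\[
\gamma_0:=(c,\dots,c)\cdot z^4 .
\]
Let $\Delta:=\{h_i^\nu,\,c,\,c^{-1}\}\subset\Gamma$. For $\delta\in\Gamma$ we write
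$\delta_{(j)}$ for this element in the $j$-th copy of $\Gamma$.

The role of the cyclic permutation is to turn the sum $\rho_{A_l}$ of $k$ ranks
into the single rank $\rk(\gamma_l-1)$. The role of $z$ is to exclude the trivial
local system, with the help of a cusp.

\begin{prop}\label{prop:surface}
There are a smooth projective surface $M$, a curve $D\subset M$ with only nodes and
ordinary cusps, and an isomorphism $\pi_1(M\setminus D)\simeq\Pi$ with the following
properties, in which meridians are understood up to conjugation.
\begin{enumerate}
\item[a.] $D$ has distinct smooth components $C_0,\dots,C_4$ with meridians
$\gamma_0,\dots,\gamma_4$.
\item[b.] $D$ has at least one cusp. All cusps lie on a single further irreducible
component $C_*$, whose meridian is $z$.
\item[c.] There is a set $\Sigma$ of nodes of $D$ whose pairs of local meridians
are exactly the pairs $(\delta_{(j)},\delta'_{(j')})$ with $\delta,\delta'\in\Delta$
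and $j\neq j'$.
\end{enumerate}
\end{prop}

\begin{proof}
1.) Let $Y_0:=(\PP^1)^{s+1}$, with the open subset
$U_0:=(\PP^1\setminus\{7\text{ points}\})^s\times\C^*$. Its complement is a normal
crossing divisor, whose components have the elements of $\Delta$ as meridians. Let
$E$ be an elliptic curve. The group $\Z/k$ acts freely on $Y_0^k\times E$, by
cyclic permutation of the factors and translation by a point of order $k$. The
quotient $Y_1$ is smooth and projective. The image $U_1$ of $U_0^k\times E$ is the
complement of a normal crossing divisor, whose components may cross themselves. It
is a fibre bundle over the elliptic curve $E/(\Z/k)$ with fibre $U_0^k$, and a
point on the diagonal of $U_0^k$ gives a section. Hence
$\pi_1(U_1)=\Gamma^k\rtimes\Z^2$.

2.) Let $B\subset\PP^2$ be a sextic whose only singular point is an ordinary cusp.
By Bertini's theorem we can take the closure of the affine curve
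$w_2^2-w_1^3+f(w_1,w_2)=0$, with $f$ a general combination of the monomials of
degrees $4$, $5$ and $6$. The curve $B$ is irreducible, as its only singular point
is unibranch. By Nori's theorem \cite[sec.~6]{No}, an irreducible plane curve of
degree $d$ whose only singularities are $n_1$ nodes and $n_2$ ordinary cusps has a
complement with abelian fundamental group if $d^2>2n_1+6n_2$. So
$\pi_1(\PP^2\setminus B)$ is cyclic of order $6$, generated by a meridian $z$. Put
\[
Y:=Y_1\times\PP^2,\qquad U:=U_1\times(\PP^2\setminus B).
\]
Then $\pi_1(U)=\Pi$. The divisor $Y\setminus U$ has normal crossings outside of
$Y_1\times\{\text{cusp}\}$.

3.) By the definition of a monomial, each $\gamma_l$ $(l=0,\dots,4)$ is a product
$\delta_1^{e_1}\cdots\delta_m^{e_m}$, with all $e_i\geq1$, of the local meridians of
the $m$ branches of $Y\setminus U$ through some normal crossing point. Since
$z^6=1$, we may assume $m\geq1$. Moving in the direction of $E$, we may take these
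five points to be distinct; this direction also shows that $m<\dim Y$.

Choose local coordinates $w_i$ at such a point, so that the branches are
$\{w_i=0\}$ for $i\leq m$. Consider the smooth arc
\[
\zeta\mapsto(\zeta^{e_1},\dots,\zeta^{e_m},\zeta,0,\dots,0).
\]
A small positive loop around $\zeta=0$ represents $\gamma_l$. Blow up the origin of
the arc, then the origin of its strict transform, and so on, $\max e_i$ times in
all. In the coordinates $w_i/w_{m+1}$ each step lowers the positive exponents by
one. At the end, the arc meets the last exceptional divisor $H_l$ transversally, at
a point lying on no other boundary component. So $H_l$ is a smooth irreducible
divisor with meridian $\gamma_l$. Doing this for all $l$, we get a smooth
projective compactification $\widehat Y$ of $U$. Its boundary still has normal
crossings outside of the locus of cusps.

4.) Embed $\widehat Y$ in a projective space, and let $M$ be a general linear
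section of dimension two. Put $D:=M\setminus U$. We use the Lefschetz theorem for
quasi-projective varieties \cite{HL}, \cite[part~II]{GM}: if $U$ is a smooth
connected locally closed subvariety of a projective space, and $H$ is a general
linear subspace with $\dim(U\cap H)\geq2$, then $\pi_1(U\cap H)\to\pi_1(U)$ is an
isomorphism. This gives $\pi_1(M\setminus D)\simeq\Pi$.

By Bertini's theorem, $M$ is smooth and connected. It meets each boundary component
in an irreducible curve. It meets each boundary stratum of codimension two
transversally in a non-empty finite set, and it avoids the smaller strata. So $D$
has only nodes and ordinary cusps, and its meridians are those of the boundary of
$\widehat Y$. Let $C_l:=H_l\cap M$, and let $C_*$ be the curve cut out by the strict
transform of $Y_1\times B$. Let $\Sigma$ be the set of nodes which come from the
crossing of boundary divisors belonging to two different factors of $Y_0^k$. Then
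a.--c.\ hold.
\end{proof}

For $b=(b_1,\dots,b_4)\in\Q_{\geq0}^4$ we define an effective cycle
$\Lambda_b=\sum m_Z[T^*_ZM]$, adapted to $D$, by
\begin{equation}\label{eq:cycle}
m_Z:=\begin{cases}
b_l/k&\text{if }Z=C_l\text{ with }1\leq l\leq4,\\
0&\text{if }Z\text{ is }C_0\text{, a cusp, or a node in }\Sigma,\\
1&\text{if }Z\text{ is }M\text{, any other component, or any other node of }D .
\end{cases}
\end{equation}
Note that $m_{C_*}=m_M=1$.

\begin{thm}\label{thm:dict}
Let $N\geq1$ be an integer such that $N\Lambda_b$ has integer coefficients. Then
$N\Lambda_b$ is realizable if and only if there is an $\omega$-representation $V$ of
$\Gamma$ with
\begin{equation}\label{eq:dict}
k\cdot\dim V=N\qquad\text{and}\qquad
\rho_{A_l}(V)\leq b_l\cdot\dim V\quad(l=1,\dots,4).
\end{equation}
\end{thm}

\begin{proof}
Put $\xi:=e^{\pi i/3}$, so that $\xi^2=\omega$ and $\xi^2-\xi+1=0$.

1.) Let $V$ satisfy \eqref{eq:dict}. We make $L:=V^{\oplus k}$ into a representation
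of $\Pi$. The $j$-th copy of $\Gamma$ acts on the $j$-th summand as on $V$, and
trivially on the other summands. The group $\Z^2$ permutes the summands cyclically,
and $z$ acts as $\xi$. Then $L$ has rank $N$, and on $L$ we have
\begin{equation}\label{eq:L}
\gamma_0=1,\qquad
(\delta_{(j)}-1)(\delta'_{(j')}-1)=0\ \ (j\neq j'),\qquad
\rk(\gamma_l-1)\leq Nb_l/k ,
\end{equation}
for $\delta,\delta'\in\Delta$ and $l=1,\dots,4$. The last inequality holds because
$\rk(\gamma_l-1)=\rho_{A_l}(V)$.

By Lemma~\ref{lem:local}(1,2), the cycle $N\Lambda_b-CC(IC(L))$ is effective, and
its multiplicities for $M$ and for $C_*$ are zero. So it is realizable by
Lemma~\ref{lem:local}(4). Adding $IC(L)$, we realize $N\Lambda_b$.

2.) Conversely, let $\mathcal F$ be a perverse sheaf with
$CC(\mathcal F)=N\Lambda_b$. The characteristic cycles of its simple constituents
are effective and add up to $N\Lambda_b$. So each constituent is supported on a
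point, on a component of $D$, or on all of $M$. The multiplicity at the cusps is
zero. By Lemma~\ref{lem:local}(3), no constituent has the support $C_*$.

The constituents with support $M$ are intermediate extensions $IC(L_\iota)$ of
irreducible local systems on a Zariski open set. The $L_\iota$ have trivial
monodromy around every irreducible curve not contained in $D$, since the conormal
variety of such a curve does not occur in $\Lambda_b$. So they are irreducible
representations of $\Pi$.

The central element $z$ acts on $L_\iota$ by a scalar $\xi_\iota$. By
Lemma~\ref{lem:local}(2) we have $\xi_\iota\in\{1,\xi,\bar\xi\}$. Comparing the
multiplicities for $M$ and for $C_*$, we find
\[
\sum_\iota\rk L_\iota\;=\;N\;=\sum_{\xi_\iota\neq1}\rk L_\iota .
\]
Hence $\xi_\iota\neq1$ for all $\iota$. If $\xi_\iota=\bar\xi$, we replace $L_\iota$
by its complex conjugate; this changes none of the ranks in
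Lemma~\ref{lem:local}(1). Now $L:=\bigoplus L_\iota$ has rank $N$, and $z$ acts on
it as $\xi$. The multiplicities of $N\Lambda_b$ for $C_0,\dots,C_4$ and for the
nodes in $\Sigma$ show that $L$ satisfies \eqref{eq:L}.

3.) It remains to recover $V$ from $L$. For $j=1,\dots,k$ put
\[
L_j:=\sum_{\delta\in\Delta}\im(\delta_{(j)}-1)\ \subset L .
\]
This subspace is stable under $\Gamma^k$. By \eqref{eq:L}, all copies of $\Gamma$
except the $j$-th act trivially on it. From $\gamma_0=1$ and $z^6=1$ we get
$c_{(1)}\cdots c_{(k)}=z^2=\omega$ on $L$. Expand this product in the
$c_{(j)}-1$. All cross terms vanish by \eqref{eq:L}, so that
\[
\omega-1=\sum_{j=1}^k\,(c_{(j)}-1)\qquad\text{on }L .
\]
Hence $L=\sum L_j$. On $L_j$ the element $c_{(j)}$ acts as $\omega$, and the other
$c_{(j')}$ act as $1$. Therefore the sum is direct.

The group $\Z^2$ permutes the $L_j$ transitively, compatibly with the actions of
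the corresponding copies of $\Gamma$. So all $L_j$ are isomorphic to one
$\omega$-representation $V$ of $\Gamma$. Then $N=k\cdot\dim V$ and
$\rk(\gamma_l-1)=\rho_{A_l}(V)$. Thus \eqref{eq:dict} follows from \eqref{eq:L}.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the lists $A_l$ and the functions $b_l(u)$ from Theorem~\ref{thm:ranks}, and
take the pair $(M,D)$ from Proposition~\ref{prop:surface}. Define
\[
\Lambda(u):=d\cdot(3u+1)^2\cdot\Lambda_{b(u)} .
\]
This cycle is effective and adapted to $D$. For a suitable integer $d\geq1$, it is a
polynomial in $u$ of degree $\leq2$ whose coefficients are integral cycles.

The inequalities in \eqref{eq:dict} are not affected if $V$ is replaced by a direct
sum of copies of $V$. So by Theorem~\ref{thm:dict}, the cycle $\Lambda(u)$ is stably
realizable if and only if \eqref{eq:ranks} has a solution $V\neq0$. By
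Theorem~\ref{thm:ranks} this means that $u\in S$, which proves \eqref{eq:main}.

Finally, adding a positive multiple of $[T^*_{C_4}M]$ to $\Lambda(u)$ amounts to
increasing $b_4(u)$. So the last assertion holds with $C:=C_4$, by the last
assertion of Theorem~\ref{thm:ranks}.
\end{proof}

\begin{rem}\label{rem:decide}
For given $N$ and $b$, condition \eqref{eq:dict} concerns representations of a
fixed dimension of the finitely presented group $\Gamma$. A bound on a sum of ranks
is a finite union of conditions on the vanishing of minors. So the existence of $V$
is the solvability over $\C$ of one of finitely many explicit systems of polynomial
equations over $\Q(\omega)$, and this can be decided by elimination theory. This
completes the proof of Corollary~\ref{cor:sat}.
\end{rem}

\end{document}
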